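\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\eps}{\varepsilon}
\def\ER{Erd\H{o}s--R\'enyi}

\title{A short proof of two point concentration of maximum degree in sparse random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang and Missethan proved that the maximum degree of a uniform planar graph with $n$ labelled vertices and $m$ edges is concentrated on two explicit values whenever $\limsup m/n<1$. Above the critical window they also located the maximum degree inside and outside the largest component. Their proof builds on the detailed structure theory of sparse random planar graphs. We prove the same statements without that theory. The only enumerative information about planarity that we need is that there are at most $12^j$ planar maps with $j$ edges.
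\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
Write $G(n,m)$ for a uniformly random graph on $[n]:=\{1,\dots,n\}$ with $m=m(n)$ edges, and $P(n,m)$ for $G(n,m)$ conditioned on being planar. An event holds \emph{whp} if its probability tends to one as $n\to\infty$. By a classical theorem of Bollob\'as \cite{B}, the maximum degree $\Delta$ of a sparse \ER\ random graph is whp one of two consecutive integers.

For a uniform planar graph on $[n]$ with no restriction on the number of edges, McDiarmid and Reed \cite{MR} found that $\Delta$ has order $\log n$, and Drmota, Gim\'enez, Noy, Panagiotou, and Steger \cite{DGNPS} determined it up to $O(\log\log n)$. The analogue of Bollob\'as's theorem for $P(n,m)$ with $\limsup m/n<1$ is due to Kang and Missethan \cite{KM}. They later extended it, by the same method, to $m\le n+n^{1-\delta}$ \cite{KM2}.

Both papers take as input a precise description of $P(n,m)$ by Kang and \L uczak \cite{KL} and by Kang, Mo\ss hammer, and Spr\"ussel \cite{KMS}. It includes the maximum degree of the core, the order of the largest component of the core, the orders of the large and small complex parts, and the density of the non-complex part. Most of the work lies in this input. It is obtained by counting weighted cubic planar multigraphs via singularity analysis and then locating the main contribution to a sum over several structural parameters. The purpose of this note is to prove the results of \cite{KM} without it.

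\subsection{Main results}
The maximum degree is located by the following function from \cite{KM}.

\begin{definition}\label{def:nu}
For real $x,y\ge1$, let $\nu(x,y)$ be the positive root of
\[
f(z):=z\log y+z-(z+1/2)\log z-(z-1)\log x .
\]
For $\eps>0$, let $I_\eps(x,y)$ be the interval $\big[\fl{\nu(x,y)-\eps},\fl{\nu(x,y)+\eps}\big]$. If $y=x$, we omit the second argument.
\end{definition}

The first theorem covers the range up to and including the critical window.

\begin{thm}[\cite{KM}]\label{thm:sub}
Let $P=P(n,m)$ with $1\le m\le n/2+O(n^{2/3})$, and let $\eps>0$. Then whp $\Delta(P)\in I_\eps(n,2m)$. Hence whp $\Delta(P)\in\{D,D+1\}$ for $D=\fl{\nu(n,2m)-1/3}$.
\end{thm}

We call $m=n/2+s$ \emph{supercritical} if $s^3n^{-2}\to\infty$ and $\limsup m/n<1$.

\begin{thm}[\cite{KM}]\label{thm:sup}
Let $m=n/2+s$ be supercritical, let $L_1$ be the largest component of $P=P(n,m)$, and let $R=P\setminus L_1$. For every $\eps>0$ and every $x=x(n)=\Theta(s)$, whp
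\begin{enumerate}
\item $\Delta(L_1)-1\in I_\eps(x)$;
\item $\Delta(R)\in I_\eps(n)$.
\end{enumerate}
Hence whp $\Delta(P)\in\{D,D+1\}$ for $D=\max\{\fl{\nu(x)+2/3},\fl{\nu(n)-1/3}\}$.
\end{thm}

Theorem~\ref{thm:sub} is \cite[Theorem 1.3]{KM}. Theorem~\ref{thm:sup} gives \cite[Theorem 1.4]{KM} when $s=o(n)$ and $x=s$, and it gives \cite[Theorem 1.5]{KM} when $s=\Theta(n)$ and $x=n$.

\begin{coro}[\cite{KM}]\label{cor:all}
If $\limsup m/n<1$, then for some $D=D(n)$ whp $\Delta(P(n,m))\in\{D,D+1\}$. If also $\liminf m/n>0$, then whp $\Delta(P(n,m))=(1+o(1))\log n/\log\log n$.
\end{coro}

\subsection{Key techniques}
From \cite{KM} we keep the idea of comparing degrees with loads of bins, by pairing balls for $G(n,m)$ and by Pr\"ufer codes for forests. Two observations replace the structure theory.

First, the shape of the core is irrelevant. If the core has few vertices, then a single double counting argument shows that none of them has a degree large enough to matter.

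Second, the order of the giant component is dictated by the \emph{tree} components. There are about $n-m$ of them and their mean order is two, which leaves $2s$ vertices. To make this rigorous, it is enough to confine the order of the core to a very wide range, and a crude exponential bound on the number of planar maps does that.

The tools are standard. Writing the orders of the trees of a forest as the steps of a conditioned random walk goes back to Kolchin and Britikov (see \cite{Kol,LP}). The counting formula and the contour integral in Section~\ref{sec:structure} are of the kind used in \cite{FKP,JKLP,NRR}, although we need no saddle point analysis. The two double counting arguments are in the spirit of \cite{MSW,MR,Dow}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and lists the results we quote, and Section~\ref{sec:strategy} explains the plan. Sections~\ref{sec:bins} and~\ref{sec:models} treat balls into bins, $G(n,m)$, and rooted forests. The new part of the argument is Section~\ref{sec:structure}. The main results are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} comments on the scope of the method.

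\section{Preliminaries}\label{sec:prelim}

\subsection{Notations, cyclic part, and core}
A graph $H$ has $v(H)$ vertices and $e(H)$ edges, and $d_H(v)$ is the degree of $v$. A component is \emph{cyclic} if it is not a tree. The \emph{cyclic part} $Q(H)$ is the union of the cyclic components, and $L(H)$ is the largest of them, with ties broken by the smallest label. The \emph{core} $C(H)$ is the maximal subgraph in which all degrees are at least two. Unlike in \cite{KM}, it may contain isolated cycles. For a forest, all three graphs are empty.

The cyclic part consists of the core with a rooted tree attached at each vertex. So if the core has \emph{excess} $\ell:=e(C(H))-v(C(H))$, then $H$ has exactly $v(H)-e(H)+\ell$ tree components. If $H$ is planar, then $0\le\ell\le2v(C(H))$ by Euler's formula.

We write $X=O_p(a_n)$ if $X/a_n$ is bounded in probability, and we always take $n$ to be large. When we condition on a random object, it suffices to treat an arbitrary sequence of its admissible values, since we may pick the worst value for each $n$.

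\subsection{Classical results}
We use four enumerative facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:cayley} (Cayley, Pr\"ufer; see \cite{Moon}.) If $|V|\ge2$, the sum of $\prod_{v\in V}z_v^{d_S(v)-1}$ over all trees $S$ on $V$ equals $(\sum_{v\in V}z_v)^{|V|-2}$.
\item\label{F:tree} (Tree function and Lagrange inversion; see \cite{FS}.) The series $T(z):=\sum_{i\ge1}i^{i-1}e^{-i}z^i/i!$ satisfies $T=ze^{T-1}$, $T(1)=1$, and $2T-T^2=\sum_{i\ge1}2i^{i-2}e^{-i}z^i/i!$. For every polynomial $\phi$,
\[
[z^n]\,\phi(T(z))=[w^n]\,\phi(w)(1-w)e^{n(w-1)}.
\]
\item\label{F:cycles} (See \cite{FS}.) The exponential generating function of $2$-regular graphs is $e^{-z/2-z^2/4}(1-z)^{-1/2}$. Its $k$-th coefficient is $\Theta(k^{-1/2})$ for $k\ge3$.
\item\label{F:tutte} (Tutte \cite{Tutte}.) There are $2\cdot3^j(2j)!/(j!(j+2)!)\le12^j$ rooted planar maps with $j$ edges. In particular, there are at most $12^j$ unlabelled connected planar multigraphs with $j$ edges.
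\end{enumerate}
The only result on random graphs that we quote is the following.

\begin{thm}[\cite{Brit,JKLP,LPW}]\label{thm:critical}
Let $m\le n/2+O(n^{2/3})$. The largest component of $G(n,m)$ has $O_p(n^{2/3})$ vertices. With probability bounded away from zero, no component of $G(n,m)$ has more than one cycle; such a graph is planar.
\end{thm}

\subsection{Properties of $\nu(x,y)$}
The function $f$ in Definition~\ref{def:nu} is positive on $(0,1]$, concave on $[1,\infty)$, and tends to $-\infty$. So its positive root is unique and exceeds one. Since $I_\eps$ grows with $\eps$, we assume from now on that $\eps<1$.

\begin{lem}\label{lem:nu}
Let $x\to\infty$, $1\le y=O(x)$, $\nu=\nu(x,y)$, and $\mu(d):=x(y/x)^d/d!$. Then
\begin{enumerate}
\item $\nu=o(\log x)$, and $\nu=(1+o(1))\log x/\log\log x$ if $y=\Theta(x)$;
\item $\mu(\fl{\nu+\eps}+1)\to0$, and $\mu(\fl{\nu-\eps})\to\infty$ provided that $\fl{\nu-\eps}\ge1$.
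\end{enumerate}
\end{lem}

\begin{proof}
With $r:=x\nu/(ey)$, the equation $f(\nu)=0$ reads $\sqrt\nu\,r^\nu=x$. As $\nu=O(r)$, this forces $r\to\infty$, and so $\nu\le\log x/\log r=o(\log x)$. If $y=\Theta(x)$, then $r=\Theta(\nu)$ and $\nu\log\nu=(1+o(1))\log x$. This proves (a).

Since $r\to\infty$, the derivative $f'(z)=-\log(xz/y)-1/(2z)$ tends to $-\infty$ uniformly in $z\ge\nu/3$. The two integers in (b) are at least $\nu/3$ and lie on opposite sides of $\nu$, at distance at least $\eps$. Now (b) follows because $\mu(d)=\Theta(e^{f(d)})$ for $d\ge1$, by Stirling's formula.
\end{proof}

\section{Proof strategy}\label{sec:strategy}
Up to the critical window, $P(n,m)$ is $G(n,m)$ conditioned on an event whose probability is bounded away from zero. Above the window, we need the following description.

\begin{prop}\label{prop:structure}
Let $m=n/2+s$ be supercritical and $P=P(n,m)$. Then whp $v(C(P))=O(sn^{-1/3})$. Moreover, both $v(L(P))$ and $e(L(P))$ are $2s+O_p(n^{2/3})$.
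\end{prop}

These orders were first found in \cite{KL,KMS}; we prove the proposition directly in Section~\ref{sec:structure}. It shows that the density of $P\setminus L(P)$ lies in the critical window, so this graph can again be compared with an \ER\ random graph. It also shows that $L(P)$ is a small core together with a uniform rooted forest. In both models the degrees are loads of bins, and in the forest each non-root vertex has one further edge, leading to its parent. The core vertices are dealt with in Lemma~\ref{lem:coredegree}.

\section{Balls into bins}\label{sec:bins}
Balls are thrown independently and uniformly, and the \emph{load} of a bin is the number of balls it receives. We allow some slack in the parameters, which spares us any continuity estimates for $\nu$.

\begin{lem}\label{lem:bins}
Let $x\to\infty$ and $1\le y=O(x)$. Throw $h$ balls into $N$ bins, where
\begin{equation}\label{eq:slack}
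N=\Theta(x)\qquad\text{and}\qquad h/N=\big(1+O(1/\log x)\big)\,y/x .
\end{equation}
For any fixed set $B$ of at least $N/2$ bins, whp the largest load in $B$ lies in $I_\eps(x,y)$.
\end{lem}

\begin{proof}
Let $\nu$ and $\mu$ be as in Lemma~\ref{lem:nu}, and let $X_d$ count the bins in $B$ with load at least $d$. For $d=O(\log x)$, \eqref{eq:slack} gives $|B|(h/N)^d/d!=\Theta(\mu(d))$. Taking $d=\fl{\nu+\eps}+1$, we get $\expec{X_d}\le|B|\binom hdN^{-d}=o(1)$, which is the upper bound.

For the lower bound let $d=\fl{\nu-\eps}$. We may assume $d\ge1$. Then $\mu(d)\to\infty$, so $d=1$ or $y>\sqrt x$. As $h=\Theta(y)$, in both cases $\binom hd=\Theta(h^d/d!)$, and
\[
\expec{X_d}\ge|B|\binom hdN^{-d}(1-1/N)^{h}=\Theta(\mu(d))\to\infty .
\]
Given that one bin has load $a$, the load of another is $\mathrm{Bin}(h-a,1/(N-1))$, which is stochastically decreasing in $a$. So the events counted by $X_d$ are pairwise non-positively correlated, and the variance of $X_d$ is at most its mean. By Chebyshev's inequality, whp $X_d>0$.
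\end{proof}

\section{\ER\ random graph and forests with specified roots}\label{sec:models}
Both reductions in this section appear in \cite{KM}. We include short proofs.

\begin{lem}\label{lem:er}
If $x$, $y$, $N$, and $h=2M$ are as in Lemma~\ref{lem:bins}, then whp $\Delta(G(N,M))\in I_\eps(x,y)$.
\end{lem}

\begin{proof}
For each $i\in[M]$, join the bins of balls $2i-1$ and $2i$ by an edge. The degrees of this multigraph are the loads. It is simple with probability $\prod_{i=0}^{M-1}(1-(N+2i)/N^2)=\Theta(1)$, and conditioned on this it is distributed as $G(N,M)$. Now apply Lemma~\ref{lem:bins}.
\end{proof}

A forest has \emph{root set} $[k]$ if each of its trees contains exactly one vertex of $[k]$.

\begin{lem}\label{lem:forest}
For $1\le k\le N$, there are $kN^{N-k-1}$ forests on $[N]$ with root set $[k]$. If $k<N$ and $F$ is a uniformly random such forest, then $(d_F(v)-1)_{v>k}$ is distributed as the vector of loads of the last $N-k$ bins when $N-k-1$ balls are thrown into $N$ bins.
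\end{lem}

\begin{proof}
The case $k=N$ is trivial. Otherwise, merge the roots into one vertex $0$. Each tree $S$ on $\{0,k+1,\dots,N\}$ arises from $k^{d_S(0)}$ forests. So \ref{F:cayley} with $z_0=k$ gives
\[
\sum_F\prod_{v>k}z_v^{d_F(v)-1}=k\,(k+z_{k+1}+\dots+z_N)^{N-k-1},
\]
which contains both claims.
\end{proof}

\section{Internal structure of a random planar graph}\label{sec:structure}
In this section $m=n/2+s$ is supercritical and $P=P(n,m)$. We write $Q=Q(P)$ and $L=L(P)$, and we let $\kappa$ and $\lambda$ be the order and the excess of $C(P)$. Put
\[
t:=n-m=n/2-s,\qquad\delta:=48\,t^{-1/3},\qquad K:=18\,\delta s .
\]
Then $t=\Theta(n)$ and $K=\Theta(sn^{-1/3})$. In particular, $\sqrt s=o(K)$, $K=o(s)$, and $K=O(n^{2/3})$.

\subsection{An exact formula}
Let $k!\,a(k,\ell)$ be the number of planar cores on $[k]$ with excess $\ell$, where $a(0,0)=1$. Let
\[
b_k(q):=\frac{kq^{q-k-1}e^{-q}}{(q-k)!}\qquad(1\le k\le q),
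\]
with $b_0(0):=1$ and $b_k(q):=0$ in all other cases. By \ref{F:tree}, $b_k(q)=[z^q]T^k$. Finally, let $\xi,\xi_1,\xi_2,\dots$ be independent random variables with probability generating function $2T-T^2$, and put
\[
W_\ell:=n-(\xi_1+\dots+\xi_{t+\ell}).
\]
Thus $\prob{\xi=i}=2i^{i-2}e^{-i}/i!=O(i^{-5/2})$, $\expec{\xi}=2$, and $\expec{W_\ell}=2s-2\ell$.

By Cayley's formula, the number of forests on $u$ given vertices with $j$ trees is
\[
\frac{u!\,e^u}{2^j\,j!}\,\prob{\xi_1+\dots+\xi_j=u}.
\]
To build a planar graph with $(\kappa,\lambda,v(Q))=(k,\ell,q)$, we split $[n]$ into sets of sizes $k$, $q-k$, and $n-q$. We then choose a core on the first set, a rooted forest attaching the second set to it (Lemma~\ref{lem:forest}), and a forest with $t+\ell$ trees on the third set. Multiplying the numbers of choices and dropping the common factor $n!e^n/(2^tt!)$, we obtain
\begin{equation}\label{eq:law}
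\prob{\kappa=k,\ \lambda=\ell,\ v(Q)=q}=\frac{\alpha(k,\ell)\,b_k(q)\,\prob{W_\ell=q}}{Z},
\end{equation}
where
\[
\alpha(k,\ell):=\frac{a(k,\ell)\,t!}{2^\ell(t+\ell)!},\qquad
p(k,\ell):=\expec{b_k(W_\ell)},\qquad
Z:=\sum_{k,\ell\ge0}\alpha(k,\ell)\,p(k,\ell).
\]

We estimate the three factors in \eqref{eq:law}, beginning with the one that involves planarity.

\begin{lem}\label{lem:cores}
We have $\sum_{k,\ell}\alpha(k,\ell)(1-\delta)^k\le2\delta^{-1/2}$. For each $\ell\ge1$, $a(k,\ell)$ is non-decreasing in $k$.
\end{lem}

\begin{proof}
A core of excess $\ell$ is the disjoint union of a $2$-regular graph and a subdivision of a multigraph of excess $\ell$ with all degrees at least three. This multigraph has at most $3\ell$ edges. By \ref{F:tutte}, there are at most $2^{j-1}12^j$ unlabelled planar multigraphs with $j\ge1$ edges and no isolated vertices, so there are at most $24^{3\ell}$ choices for it. Subdividing an edge arbitrarily contributes a factor $(1-z)^{-1}$, and a graph of order $i$ has at most $i!$ labellings. With \ref{F:cycles}, this gives
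\[
\sum_ka(k,\ell)z^k\le(1-z)^{-1/2}\Big(\frac{24}{1-z}\Big)^{3\ell}\qquad(0<z<1).
\]
At $z=1-\delta$ the right-hand side is $\delta^{-1/2}(t/8)^\ell$. The first claim follows because $\alpha(k,\ell)\le a(k,\ell)t^{-\ell}$.

Inserting the vertex $k+1$ into one of the $k+\ell$ edges of a core on $[k]$ is an injective operation. Hence $(k+1)\,a(k+1,\ell)\ge(k+\ell)\,a(k,\ell)$, which gives the second claim.
\end{proof}

\begin{lem}\label{lem:walk}
If $0<\theta=O(n^{-2/3})$, then $\expec{e^{\theta(W_\ell-2s)}}=O(1)$ uniformly in $\ell\ge0$. Moreover, $\expec{|W_\ell-2s|}=O(n^{2/3})$ uniformly in $\ell\le2K$.
\end{lem}

\begin{proof}
For $u\le1$ we have $e^u=1+u+O(\min\{u^2,|u|\})$. Therefore
\[
\expec{e^{\theta(2-\xi)}}=1+O\Big(\sum_{i\ge1}i^{-5/2}\min\{\theta^2i^2,\theta i\}\Big)=1+O(\theta^{3/2})=1+O(1/n).
\]
Since $W_\ell-2s\le\sum_{i\le t}(2-\xi_i)$, the first claim follows. With $\theta=n^{-2/3}$ it shows that the positive part of $W_\ell-2s$ has mean $O(n^{2/3})$. The mean of the negative part is larger by exactly $2\ell$, which is $O(n^{2/3})$.
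\end{proof}

As for $b_k(q)$, Stirling's formula for $q!$ gives, for $3\le k\le q$,
\begin{equation}\label{eq:b}
b_k(q)=\Theta\big(kq^{-3/2}g_k(q)\big),\qquad\text{where }g_k(q):=\prod_{i=0}^{k-1}(1-i/q).
\end{equation}
The derivative of $\log g_k(q)$ is $\sum_{i<k}i/(q(q-i))$. It is at least $k^2/(3q^2)$, and it is at most $k^2/q^2$ if $q\ge2k$. Hence, for $k\le q\le q'\le\infty$ and with $g_k(\infty)=1$,
\begin{equation}\label{eq:g}
\frac{k^2}{3}\Big(\frac1q-\frac1{q'}\Big)\le\log\frac{g_k(q')}{g_k(q)}\le k^2\Big(\frac1q-\frac1{q'}\Big),
\end{equation}
where the upper bound requires $q\ge2k$. In particular, $b_k(q)=\Theta(b_k(2s))$ if $3\le k\le K$ and $q=2s+O(n^{2/3})$. By Lemma~\ref{lem:walk} and Markov's inequality, $W_\ell$ is such a $q$ with probability at least $1/2$. So, uniformly in $\ell\le2K$,
\begin{align}
p(k,\ell)&=\Omega(b_k(2s))&&\text{for }3\le k\le K,\label{eq:plower}\\
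p(k,\ell)&=\Omega(1/s)&&\text{for }k\in J:=[\sqrt s,2\sqrt s\,].\label{eq:pJ}
\end{align}
Here \eqref{eq:pJ} follows from \eqref{eq:plower} because $g_k(2s)\ge e^{-2}$ for $k\in J$.

\subsection{Order of the core}

\begin{lem}\label{lem:upper}
Whp $\kappa\le K$, and $\expec{\kappa}=O(K)$.
\end{lem}

\begin{proof}
By \eqref{eq:pJ} and \ref{F:cycles}, the terms with $\ell=0$ and $k\in J$ already give $Z=\Omega(s^{-3/4})$. Now let $k>K$ and $q\ge k$. By \eqref{eq:b} and \eqref{eq:g},
\[
b_k(q)=O\big(kq^{-3/2}e^{-k^2/(3q)}\big)=O\big(k^{-2}e^{-k^2/(4q)}\big)=O\big(k^{-2}e^{-3\delta k+9\delta^2q}\big).
\]
The second step uses that $u^{3/2}e^{-u/12}$ is bounded for $u>0$, and the third uses the AM--GM inequality. Lemma~\ref{lem:walk} with $\theta=9\delta^2$ now yields, uniformly in $\ell$,
\[
p(k,\ell)=O\big(k^{-2}e^{-3\delta k+\delta K}\big)=O\big(k^{-2}(1-\delta)^k\big).
\]
Together with Lemma~\ref{lem:cores}, this gives
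\[
\expec{\frac\kappa K\,\mathbf 1_{\kappa>K}}=O\big(Z^{-1}K^{-2}\delta^{-1/2}\big)=O\big((sn^{-2/3})^{-5/4}\big)=o(1),
\]
which implies both claims.
\end{proof}

\begin{lem}\label{lem:lower}
There is a constant $c$ such that $\prob{\kappa\le\eta\sqrt s\,}\le c\sqrt\eta+o(1)$ for every fixed $\eta\in(0,1)$.
\end{lem}

\begin{proof}
As $\lambda\le2\kappa$, only excesses $\ell\le2\sqrt s$ matter. Let $j=t+\ell$, so that $n-2j\ge s$. By \ref{F:tree},
\[
p(k,\ell)=[z^n]\,T^k(2T-T^2)^j=[w^n]\,w^{k+j}(2-w)^j(1-w)e^{n(w-1)}.
\]
For $w=e^{\mathrm i\varphi}$ we have $|2-w|^2=1+4(1-\cos\varphi)\le e^{4(1-\cos\varphi)}$. So Cauchy's formula on the unit circle gives, for all $k$,
\[
p(k,\ell)\le\frac1{2\pi}\int_{-\pi}^{\pi}|\varphi|\,e^{-(n-2j)(1-\cos\varphi)}\,d\varphi=O(1/s).
\]
Furthermore, uniformly in $\ell$,
\[
\sum_{k\le\eta\sqrt s}a(k,\ell)\le\big(O(\sqrt\eta)+o(1)\big)\sum_{k\in J}a(k,\ell).
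\]
This follows from \ref{F:cycles} if $\ell=0$, and from the monotonicity in Lemma~\ref{lem:cores} if $\ell\ge1$. In view of \eqref{eq:law} and \eqref{eq:pJ}, the last two bounds show that
\[
\prob{\kappa\le\eta\sqrt s,\ \lambda=\ell}\le\big(O(\sqrt\eta)+o(1)\big)\,\prob{\kappa\in J,\ \lambda=\ell}.
\]
It remains to sum over $\ell$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:structure}}
The claim on the core is part of Lemma~\ref{lem:upper}. Next we show that
\begin{equation}\label{eq:Q}
v(Q)=2s+O_p(n^{2/3}).
\end{equation}
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, we may fix $\eta>0$ and condition on $\kappa=k$ and $\lambda=\ell$, where $\eta\sqrt s\le k\le K$ and $\ell\le2K$. By \eqref{eq:law} and \eqref{eq:plower}, the conditional probability that $v(Q)=q$ is $O(b_k(q)/b_k(2s))\,\prob{W_\ell=q}$. Put $r:=2s/q$ and $\theta:=K^2/s^2=\Theta(n^{-2/3})$. Then \eqref{eq:b} and \eqref{eq:g} give
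\[
\frac{b_k(q)}{b_k(2s)}=
\begin{cases}
O\big(r^{3/2}e^{-\eta^2(r-1)/6}\big)=O(1)&\text{if }k\le q\le2s,\\[2pt]
O\big(e^{\theta(q-2s)}\big)&\text{if }q\ge2s.
\end{cases}
\]
By Lemma~\ref{lem:walk}, the conditional mean of $|v(Q)-2s|$ is therefore
\[
O\Big(\expec{|W_\ell-2s|}+\theta^{-1}\expec{e^{2\theta(W_\ell-2s)}}\Big)=O(n^{2/3}).
\]
This proves \eqref{eq:Q}.

To pass from $Q$ to $L$, let $Y$ be the number of unordered pairs of vertices lying in two different cyclic components, and let $X$ be the number of edges in tree components. Join such a pair and delete such an edge. The result is a planar graph with $m$ edges, and the new edge belongs to its core. The operation is undone by naming an edge of the core and a pair of vertices. Hence
\[
\expec{XY}\le n^2\,\expec{e(C(P))}\le3n^2\,\expec{\kappa}=O(n^2K).
\]
By \eqref{eq:Q}, $X=m-v(Q)-\lambda=t+O_p(n^{2/3})$, so $Y=O_p(nK)=O_p(sn^{2/3})$. On the other hand, $2Y\ge v(Q)\,(v(Q)-v(L))$, and whp $v(Q)\ge s$. Thus $v(Q)-v(L)=O_p(n^{2/3})$. Finally, $0\le e(L)-v(L)\le\lambda$, and whp $\lambda\le2K=O(n^{2/3})$. \qed

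\subsection{Degrees of core vertices}

\begin{lem}\label{lem:coredegree}
Let $x=\Theta(s)$ and $d=\fl{\nu(x)+\eps}$. Then whp $d_P(v)\le d+1$ for every vertex $v$ of $C(P)$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of planar graphs on $[n]$ with $m$ edges. Let $\mathcal B\subseteq\mathcal P$ consist of the graphs $H$ whose core has at most $K$ vertices and contains a vertex $v$ with $d_H(v)\ge d+2$.

For each $H\in\mathcal B$ fix such a $v$. Being in the core, $v$ lies on a cycle or is an inner vertex of a path joining two disjoint cycles. Keep the two edges of this cycle or path at $v$, and delete a fixed set of $d$ other edges at $v$. The core does not grow, and it still contains $v$. Now add $d$ edges one at a time, each joining two tree components. This preserves planarity and does not change the core. Before each step there are more than $t$ tree components, so there are at least $(t^2/2)^d$ possible sequences of new edges.

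Given the resulting graph in $\mathcal P$, we recover $H$ and this sequence by naming the new edges in order, the core vertex $v$, and its $d$ former neighbours. Therefore
\[
|\mathcal B|\,(t^2/2)^d\le|\mathcal P|\,m^dK\binom nd,
\qquad\text{and so}\qquad
\frac{|\mathcal B|}{|\mathcal P|}\le\frac{K\,e^{O(d)}}{d!}.
\]
By Lemma~\ref{lem:nu}, $d=o(\log n)$ and $x/(d+1)!\to0$. As $K=O(xn^{-1/3})$, the last bound is at most $n^{-1/3+o(1)}$. Since whp $\kappa\le K$, the lemma follows.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}
In both theorems, the statement about $D$ follows by taking $\eps=1/3$.

\subsection{Proof of Theorem~\ref{thm:sub}}
By Lemma~\ref{lem:er}, whp $\Delta(G(n,m))\in I_\eps(n,2m)$. By Theorem~\ref{thm:critical}, this remains true after conditioning on planarity. \qed

\subsection{Proof of Theorem~\ref{thm:sup}}
We keep the notation of Section~\ref{sec:structure} and begin with (b). By Proposition~\ref{prop:structure}, we may fix a constant $A$ and condition on $L=H$, where $v(H)$ and $e(H)$ are within $An^{2/3}$ of $2s$. Then $P\setminus L$ has $N=2t+O(n^{2/3})$ vertices and $M=t+O(n^{2/3})$ edges, so $N=\Theta(n)$ and $M=N/2+O(N^{2/3})$.

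Up to relabelling, $P\setminus L$ is distributed as $G=G(N,M)$ conditioned on the event that the disjoint union $H\cup G$ is planar and $L(H\cup G)=H$. This event occurs whenever each component of $G$ has at most one cycle and fewer than $s$ vertices. By Theorem~\ref{thm:critical}, its probability is bounded away from zero. Consequently, whatever holds whp for $G$ holds whp for $P\setminus L$. First, whp all components of $P\setminus L$ have fewer than $s$ vertices, so that $L=L_1$ and $P\setminus L=R$. Second, Lemma~\ref{lem:er}, with $(n,n)$ in place of $(x,y)$, gives whp $\Delta(P\setminus L)\in I_\eps(n)$. This proves (b).

For (a), condition instead on $P\setminus L$ and on $C(L)$, and write $N=v(L)$ and $k=v(C(L))$. By Proposition~\ref{prop:structure}, we may assume that $s\le N\le3s$ and $k=O(sn^{-1/3})$. The edges of $L$ outside its core form a forest on the vertex set of $L$, rooted at the core vertices. This forest is uniformly distributed, because its choice affects neither planarity nor the vertex sets of the components. We have $N=\Theta(x)$ and $(N-k-1)/N=1-O(n^{-1/3})$. So Lemma~\ref{lem:forest} and Lemma~\ref{lem:bins} with $y=x$ show that whp the maximum of $d_P(v)-1$ over the vertices of $L$ outside the core lies in $I_\eps(x)$.

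Now remove the conditioning. By Lemma~\ref{lem:coredegree}, whp $d_P(v)-1$ does not exceed the upper end of $I_\eps(x)$ for any core vertex $v$. Hence whp $\Delta(L)-1\in I_\eps(x)$, and (a) follows because whp $L=L_1$. \qed

\subsection{Proof of Corollary~\ref{cor:all}}
We may assume $m\ge1$. Choose $D(n)$ to maximise $\prob{\Delta(P)\in\{D,D+1\}}$. Every subsequence has a further subsequence along which $(m-n/2)n^{-2/3}$ is either bounded above or tends to infinity. Along it, Theorem~\ref{thm:sub} or Theorem~\ref{thm:sup} applies, so the maximal probability tends to one. The second claim follows along the same subsequences from Lemma~\ref{lem:nu}(a). Indeed, $\nu(n,2m)$ and $\nu(n)$ are then both $(1+o(1))\log n/\log\log n$, and in the supercritical case $\nu(s)\le(1+o(1))\nu(n)$. \qed

\section{Discussion}\label{sec:discussion}
Little about planar graphs was used. Membership in the class depends only on the core. It is preserved by deleting or subdividing an edge, by joining two components with an edge, and by adding a component with at most one cycle. The number of edges is at most linear in the number of vertices. Finally, the multigraphs in the proof of Lemma~\ref{lem:cores} are at most exponentially many in $\ell$.

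Cactus graphs, series--parallel graphs, and graphs embeddable on a fixed orientable surface share these properties; for surfaces, \cite{BC} takes the place of \ref{F:tutte}. After a change of constants, the proof therefore also gives the extension to these classes stated in \cite[Section 8]{KM}.

On the other hand, we relied throughout on the presence of $t=\Theta(n)$ tree components. The additional range $m=n+o(n)$ considered in \cite{KM2} is not covered by our argument.

\end{document}
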